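# The strong maximum principle and $C^{1,1}$ regularity for degenerate convex–concave elliptic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that viscosity solutions of $\lambda_1(D^2u)+\lambda_N(D^2u)=f$ are locally $C^{1,1}$ in every dimension when $f$ is Hölder continuous. This is optimal, and the best previous result was Lipschitz continuity of $u$. The estimate holds for a general class of sums of a convex and a concave operator, without uniform ellipticity or smoothness. For rotation invariant sums, including all nonnegative combinations of truncated Laplacians, interior $C^{1,1}$ regularity is equivalent to the strong maximum principle.

## 1. Introduction

### Background

Let $N\ge2$, and let $\lambda_1(X)\le\dots\le\lambda_N(X)$ be the eigenvalues of a symmetric matrix $X\in\mathbb S^N$. Birindelli, Galise and Ishii [BGI1, BGI2] studied the truncated Laplacians
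$$\mathcal P_k^-=\lambda_1+\dots+\lambda_k,\qquad \mathcal P_k^+=\lambda_{N-k+1}+\dots+\lambda_N .$$
In [BGI2] they described how the strong maximum principle fails for $\mathcal P_k^-$ and $\lambda_k$. These operators are weighted traces $\mathcal M_a=\sum a_i\lambda_i$ with $a_i\ge0$. A basic problem is to determine how much elliptic theory, and in particular how much regularity, survives when some weights vanish. The model that retains the strong maximum principle is
$$\lambda_1(D^2u)+\lambda_N(D^2u)=f.\tag{1}$$
For $N\ge3$ it is not convex, concave or uniformly elliptic.

The previously known interior estimates for (1) concern only the continuity of $u$.

* Ferrari and Vitolo [FV] proved Hölder estimates when $a_1a_N>0$.
* Ferrari and Galise [FG] obtained the exponent $1/2$ for (1). A game-theoretic approach is in [BHPR].
* Vitolo [V] proved a Lipschitz estimate under additional global assumptions.
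* Caneti and Ferrari [CF] proved in December 2026 that solutions are locally Lipschitz whenever $a_1+a_N>0$.

To my knowledge, it was not known whether solutions of (1) are $C^1$, even for $f=0$.

For nonconvex equations, second derivative bounds can fail even under uniform ellipticity [NV]. Positive results for special uniformly elliptic classes include [CY, CC, K, Co]; see [GH] for partial regularity. The closest is Collins' a priori $C^{2,\alpha}$ estimate for smooth solutions of "convex plus concave" equations [Co]. It requires $C^2$ operators and a uniformly elliptic convex part, and it assumes a bound on $D^2u$.

### New results

Let $\mathcal A,\mathcal B$ be nonempty compact convex sets of positive semidefinite matrices, and put
$$G(X)=\max_{A\in\mathcal A}\operatorname{tr}AX,\qquad H(X)=\min_{B\in\mathcal B}\operatorname{tr}BX,\qquad F=G+H.$$
Thus $G$ is convex, $H$ is concave, and both are degenerate elliptic and positively homogeneous. Fix $\Lambda>0$ with $\operatorname{tr}A+\operatorname{tr}B\le\Lambda$ for all $A\in\mathcal A$, $B\in\mathcal B$. Solutions are continuous viscosity solutions, subsolutions satisfy $F(D^2u)\ge f$, and $\|X\|$ is the operator norm.

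Our structural condition is that, for some $\theta>0$,
$$\max\{G(X),-H(X)\}\ge\theta\|X\|\qquad\text{for all }X\in\mathbb S^N.\tag{C}$$
For (1) it holds with $G=\lambda_N$, $H=\lambda_1$, $\theta=1$ and $\Lambda=2$.

**Theorem A.** *Assume* (C), *and let $u$ be a bounded solution of $F(D^2u)=f$ in $B_1$.*

1. *If $f$ is constant, then $\|D^2u\|_{L^\infty(B_{1/2})}\le C(\theta,\Lambda)(\|u\|_\infty+|f|)$. The constant is independent of the dimension.*
2. *If $f\in C^{0,\alpha}(B_1)$ with $0<\alpha\le1$, then*
$$\|u\|_{C^{1,1}(B_{1/2})}\le C(N,\theta,\Lambda,\alpha)\big(\|u\|_\infty+\|f\|_{C^{0,\alpha}}\big).$$
3. *If $f$ is bounded and continuous, then for every $\beta\in(0,1)$,*
$$\|u\|_{C^{1,\beta}(B_{1/2})}\le C(N,\theta,\Lambda,\beta)(\|u\|_\infty+\|f\|_\infty).$$

By scaling, entire solutions of $F(D^2u)=0$ that are $o(|x|^2)$ at infinity are affine. Behind Theorem A is an estimate that needs no nondegeneracy at all.

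**Theorem B.** *Let $u$ be a Lipschitz solution of $F(D^2u)=f$ in $B_1$, with $f\in C^{1,1}(B_1)$. Condition* (C) *is not assumed. Then for all $A\in\mathcal A$ and $B\in\mathcal B$,*
$$\operatorname{tr}(AD^2u)\le C_*,\qquad \operatorname{tr}(BD^2u)\ge-C_*$$
*as distributions in $B_{1/4}$, where $C_*=C(\Lambda)(\operatorname{Lip}u+\|f\|_{C^{1,1}})$.*

We say that $F$ satisfies the *strong maximum principle* if two conditions hold on every connected open set: supersolutions of $F=0$ that attain their minimum are constant, and subsolutions that attain their maximum are constant.

**Theorem C.** *Suppose $\mathcal A$ and $\mathcal B$ are invariant under orthogonal conjugation. The following are equivalent.*

* (i) *$F$ satisfies the strong maximum principle.*
* (ii) *$F(e\otimes e)>0>F(-e\otimes e)$ for unit vectors $e$.*
* (iii) *Every solution of $F(D^2u)=0$ is $C^1$.*
* (iv) *Every solution of $F(D^2u)=0$ is locally $C^{1,1}$.*

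**Corollary D.** *Let $\mathcal M_a\ne0$ be a nonnegative linear combination of the operators $\mathcal P_k^\pm$, $1\le k\le N$. Equivalently, let $a_i\geq 0$ and*
$$\sum_{i=1}^{N-1}|a_{i+1}-a_i|\le a_1+a_N.\tag{2}$$

1. *If $a_1a_N=0$, one of $\pm|x_1|$ solves $\mathcal M_a(D^2u)=0$. So the Lipschitz regularity of* [CF] *is optimal.*
2. *If $a_1a_N>0$, all the estimates of Theorem A hold, with constants depending on $a$.*
3. *If $a_1a_N>0$ and some $a_j=0$, there is a solution of $\mathcal M_a(D^2u)=0$ that is not $C^2$ on any open set.*

This determines the optimal interior regularity for every degenerate operator in the cone generated by the truncated Laplacians. Section 6 shows that (2) cannot be dropped.

### Method

The motivation is a formal computation. Let $L$ be the linearization of $F$ at a solution with constant $f$, and let $v=G(D^2u)$. Collins [Co] observed that $Lv\ge0$. Also $L|Du|^2\ge2v_+^2/\Lambda$, which suggests a Bernstein argument.

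Neither $u$ nor $F$ is smooth enough for this computation. We replace it by the fact that the flow $w_t=G(D^2w)$ preserves subsolutions of $F$ (Section 3), combined with doubling of variables (Section 4).

For Hölder $f$, the usual perturbation method is unavailable, because the homogeneous equation has no $C^2$ regularity. We prove instead that the supremum of $G(D^2u)$ is stable under uniform perturbations, with a logarithmic modulus. We then iterate along doubly exponential scales (Section 5).

## 2. Preliminaries

We use Perron's method and the standard comparison principles from [CIL]. We also use the theorem on sums [CIL, Theorem 3.2]. It says that if $u_1(x)-u_2(y)-\varphi(x,y)$ has a local maximum, with $\varphi\in C^2$, then for each $\varepsilon>0$ there are matrices $X,Y$ such that, at that point,
$$(D_x\varphi,X)\in\bar J^{2,+}u_1,\quad(-D_y\varphi,Y)\in\bar J^{2,-}u_2,\quad \operatorname{diag}(X,-Y)\le D^2\varphi+\varepsilon(D^2\varphi)^2 .$$

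The maps $F,G,H$ are $\Lambda$-Lipschitz. Our setting, including (C), is invariant under the symmetry
$$(u,f,\mathcal A,\mathcal B)\mapsto(-u,-f,\mathcal B,\mathcal A).\tag{3}$$

The next two lemmas are versions, for our operators, of the Schur complement lemma and the Ishii–Lions argument in [CF].

**Lemma 1.** *Suppose $\sigma>0$ and*
$$X\xi\cdot\xi-Y\eta\cdot\eta\le\sigma^{-1}|\xi-\eta|^2\qquad\text{for all }\xi,\eta\in\mathbb R^N.\tag{4}$$
*Then $X\le Y$, and for every $Z\in\mathbb S^N$,*
$$F(Y+Z)-F(X+Z)\ge\frac\sigma\Lambda\big(G(X+Z)-G(Z)\big)_+^2 .$$
*Also $F(Y)-F(X)\ge\frac\sigma\Lambda(-H(Y))_+^2$.*

*Proof.* Let $X_+$ be the positive part of $X$. Taking $\xi=\eta+\sigma X_+\eta$ in (4) gives $Y\ge X+\sigma X_+^2$. Choose $A\in\mathcal A$ with $G(X+Z)=\operatorname{tr}A(X+Z)$. By monotonicity of $H$ and Cauchy–Schwarz,
$$F(Y+Z)-F(X+Z)\ge\operatorname{tr}A(Y-X)\ge\sigma\operatorname{tr}AX_+^2\ge\frac\sigma\Lambda(\operatorname{tr}AX_+)^2 .$$
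Moreover $\operatorname{tr}AX_+\ge\operatorname{tr}AX\ge G(X+Z)-G(Z)$. The last assertion follows from (3), since $(-Y,-X)$ also satisfies (4). ∎

**Lemma 2.** *Under* (C), *a solution of $F(D^2u)=f$ in $B_1$ satisfies*
$$\operatorname{Lip}(u;B_{1/2})\le C(\theta,\Lambda)(\|u\|_\infty+\|f\|_\infty).$$

*Proof.* Normalize so that $\|u\|_\infty+\|f\|_\infty\le1$. Fix $z\in B_{1/2}$ and put $\omega(r)=r-r^{3/2}/3$. It suffices to show that, for a large $L=L(\theta,\Lambda)$,
$$u(x)-u(y)-L\omega(|x-y|)-32|x-z|^2-32|y-z|^2\le0\quad\text{on }\overline B_{1/4}(z)^2 .$$
If not, there is an interior positive maximum with $0<r=|x-y|<1$.

The Hessian of $L\omega(|\cdot|)$ has radial eigenvalue $-L/(4\sqrt r)$, and its other eigenvalues are less than $L/r$. The theorem on sums therefore gives $X,Y$ that satisfy (4) with $\sigma=r/L$, and
$$\lambda_1(X)\le-\frac{L}{8\sqrt r},\qquad F(X+64I)\ge-1,\qquad F(Y-64I)\le1 .$$
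Thus $F(Y)-F(X)\le C_1:=2+128\Lambda$. Since $X\le Y$, also $H(Y)-H(X)\le C_1$. By (C) and Lemma 1,
$$\frac{\theta L}{8\sqrt r}-C_1\le\max\{G(X),-H(Y)\}\le\sqrt{\Lambda C_1L/r}.$$
Hence $\theta L/8\le C_1+\sqrt{\Lambda C_1L}$, which is false for large $L$. ∎

**Lemma 3.** *Assume* (C). *Let $u\in C(\overline B_r)$ solve $F(D^2u)=f$ with $f\in C(\overline B_r)$, and let $k\in\mathbb R$. There is a unique solution $h$ of $F(D^2h)=k$ in $B_r$ with $h=u$ on $\partial B_r$. It satisfies*
$$\|u-h\|_\infty\le \frac{r^2}{2\theta}\|f-k\|_\infty.$$

*Proof.* At almost every $X\neq0$, both $G$ and $H$ are differentiable, and their gradients are the optimal matrices $A$ and $B$. By (C), $\theta\|X\|\le(\operatorname{tr}A+\operatorname{tr}B)\|X\|$. Hence
$$F(X+tI)\ge F(X)+\theta t\qquad\text{for all }X\text{ and }t\ge0 .$$
Adding $\varepsilon|x|^2$ therefore makes a subsolution strict, so comparison holds.

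Since the ball is strictly convex, functions $\ell\pm|k|(r^2-|x|^2)/(2\theta)$ with $\ell$ affine provide boundary barriers. Perron's method gives $h$. The estimate follows by comparing $u$ with $h\pm\|f-k\|_\infty(r^2-|x|^2)/(2\theta)$. ∎

## 3. The convex flow preserves subsolutions

In this section and in Lemmas 5 and 6, (C) is not assumed. We suppose that
$$F(D^2u)=f\ \text{ in }B_1,\qquad\|u\|_{C^{0,1}(B_1)}+\|f\|_{C^{1,1}(B_1)}\le K,\tag{5}$$
and constants depend only on $K$ and $\Lambda$.

For $A\ge0$, let $P_t^Av(x)=\mathbb E\,v(x+\sqrt{2tA}\,\mathcal N)$, where $\mathcal N$ is a standard Gaussian vector. This is the semigroup generated by $\operatorname{tr}(AD^2)$.

**Lemma 4.** *There is a continuous function $w$ on $\mathbb R^N\times[0,\infty)$ with $|w|\le C$ such that:*

* (a) *$w(\cdot,0)=u$ in $B_{3/4}$, and $|w(x,t)-w(y,s)|\le C(|x-y|+|t-s|^{1/2})$;*
* (b) *$w_t=G(D^2w)$ for $t>0$;*
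* (c) *for each $t>0$, $F(D^2w(\cdot,t))\ge f-Ct$ in $B_{3/4}$;*
* (d) *$w(\cdot,t)\ge P^A_tw(\cdot,0)$ for every $A\in\mathcal A$.*

*Proof.* **Extension.** Take a smooth radial function $\chi$ equal to $-K-1$ on $B_{7/8}$ and to $K+1$ outside $B_{15/16}$. Put $\bar u=\max(u,\chi)$ in $B_1$ and $\bar u=\chi$ elsewhere. Then $\bar u$ is bounded and Lipschitz, and it equals $u$ on $B_{7/8}$. It satisfies $F(D^2\bar u)\ge-C_1$ in $\mathbb R^N$ for some $C_1\ge K$.

Take a radial cutoff $0\le\chi_1\le1$ supported in $B_{7/8}$ and equal to $1$ on $B_{3/4}$. Put $\bar f=\chi_1f-(1-\chi_1)C_1$. Then
$$F(D^2\bar u)\ge\bar f\ \text{ in }\mathbb R^N,\qquad\|\bar f\|_{C^{1,1}}\le C,\qquad \bar f=f\ \text{ in }B_{3/4}.$$

Let $S_t$ and $T_t$ be the solution operators, on bounded Lipschitz initial data, of
$$v_t=G(D^2v)\qquad\text{and}\qquad v_t=F(D^2v)-\bar f$$
respectively. Set $w(\cdot,t)=S_t\bar u$. Then (b) holds, and (a) and (d) follow from comparison. For the time modulus in (a), compare with multiples of $(|x-x_0|^2+\varepsilon^2)^{1/2}+\Lambda t/\varepsilon$.

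**Commutation.** We claim that
$$S_tT_sv\le T_sS_tv+Cts.\tag{6}$$
For a time step $\tau>0$, define
$$\mathsf Gv=\max_{A\in\mathcal A}P^A_\tau v,\qquad\mathsf Hv=\min_{B\in\mathcal B}P^B_\tau v,\qquad\mathsf Fv=\mathsf G\mathsf Hv-\tau\bar f .$$
These maps are monotone and commute with adding constants. Convolutions commute, so for all $A$ and $B$,
$$P^A_\tau\mathsf Hv\le P^A_\tau P^B_\tau v=P^B_\tau P^A_\tau v\le P^B_\tau\mathsf Gv .$$
Thus $\mathsf G\mathsf H\le\mathsf H\mathsf G$. Also $\mathsf G$ is sublinear and $\mathsf G(-\bar f)\le-\bar f+C\tau$. Therefore
$$\mathsf G\mathsf Fv\le\mathsf G\mathsf G\mathsf Hv-\tau\bar f+C\tau^2\le\mathsf G\mathsf H\mathsf Gv-\tau\bar f+C\tau^2=\mathsf F\mathsf Gv+C\tau^2 .$$
Applying this $mn$ times gives
$$\mathsf G^m\mathsf F^nv\le\mathsf F^n\mathsf G^mv+Cmn\tau^2.\tag{7}$$

The schemes are consistent. For $\varphi\in C_b^\infty$, uniformly as $\tau\to0$,
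$$\frac{\mathsf G\varphi-\varphi}\tau\to G(D^2\varphi),\qquad\frac{\mathsf F\varphi-\varphi}\tau\to F(D^2\varphi)-\bar f .$$
Each step increases the supremum norm and the Lipschitz constant by at most $C\tau$. The barriers above give a uniform modulus in time on bounded intervals.

The Barles–Souganidis theorem [BS], that monotone, stable and consistent schemes converge when comparison holds, now applies. Suppose the data $v_\tau$ are uniformly bounded, uniformly Lipschitz and converge locally uniformly to $v$. If $n\tau\to s$, then $\mathsf G^nv_\tau\to S_sv$ and $\mathsf F^nv_\tau\to T_sv$ locally uniformly. Using this twice on each side of (7) proves (6).

**Proof of (c).** By comparison, $\bar u\le T_s\bar u$. So (6) gives
$$w(\cdot,t)\le T_sw(\cdot,t)+Cts.$$
Let $\varphi\in C_b^\infty$ satisfy $\varphi\ge w(\cdot,t)$ on $\mathbb R^N$, with equality at $x$. Such test functions suffice. Then $\varphi(x)\le T_s\varphi(x)+Cts$.

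Choose $q\in C_b^\infty$ uniformly within $\varepsilon$ of $F(D^2\varphi)-\bar f$. For small $s$, the function $\varphi+s(q+2\varepsilon)$ is a supersolution of the equation defining $T_s$, so it lies above $T_s\varphi$. Hence $q(x)+2\varepsilon+Ct\ge0$. Letting $\varepsilon\to0$ proves (c). ∎

## 4. The second derivative estimate

Given a quadratic polynomial $Q$, numbers $\kappa>0$ and $M\ge0$, and a $C^2$ function $\psi$, set
$$\Phi(x,y,t)=[w(x,t)-Q(x)]-[u(y)-Q(y)]-\frac{|x-y|^2}{2\kappa t}-t\psi(y)-Mt^2.\tag{8}$$

**Lemma 5.** *Suppose $\Phi$ has a local maximum at $(x,y,t)$, with $x,y\in B_{3/4}$ and $t>0$. Put $p=(x-y)/(\kappa t)$. Then*
$$\frac\kappa\Lambda\Big(\psi(y)-\frac\kappa2|p|^2-G(D^2Q)\Big)_+^2\le\Lambda\|D^2\psi(y)\|+\kappa|p|\operatorname{Lip}f+C,$$
*where $C$ does not depend on $Q,\kappa,M,\psi$.*

*Proof.* Apply the theorem on sums to $w-Q$, as a function of $(x,t)\in\mathbb R^{N+1}$, and to $u-Q$. Keep only the spatial block of the first matrix. For every $\varepsilon>0$ we obtain $X_0,Y_0\in\mathbb S^N$ with
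$$X_0\xi\cdot\xi-Y_0\eta\cdot\eta\le\frac{|\xi-\eta|^2}{\kappa t}+tD^2\psi(y)\eta\cdot\eta+\varepsilon(|\xi|^2+|\eta|^2).$$

A space-time superjet of $w$ restricts to a superjet of the time slice. So (b) and (c) of Lemma 4 both apply to the same jet, and both pass to limits of jets. With $Z=D^2Q$, we get
$$G(X_0+Z)\ge\psi(y)-\tfrac\kappa2|p|^2+2Mt,$$
$$F(X_0+Z)\ge f(x)-Ct,\qquad F(Y_0+Z)\le f(y).$$

The matrices $X=X_0-\varepsilon I$ and $Y=Y_0+tD^2\psi(y)+\varepsilon I$ satisfy (4) with $\sigma=\kappa t$. Lemma 1 gives
$$\frac{\kappa t}\Lambda\Big(\psi(y)-\tfrac\kappa2|p|^2-G(Z)-\Lambda\varepsilon\Big)_+^2\le f(y)-f(x)+Ct+\Lambda t\|D^2\psi(y)\|+2\Lambda\varepsilon .$$
Let $\varepsilon\to0$ and divide by $t$. ∎

**Lemma 6.** *We have $w(y,t)\le u(y)+Ct$ for $y\in B_{3/8}$ and $0<t\le1$.*

*Proof.* Let $L$ bound the spatial Lipschitz constant of $w$. In (8), take $Q=0$, $\kappa=1$ and
$$\psi(y)=K_1(1-4|y|^2)^{-2}.$$
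On $B_{1/2}$ we have $\psi\ge K_1$ and $\|D^2\psi\|\le112\,\psi^2/K_1$. Since $w$ and $u$ are bounded, we can fix $M$, independently of $K_1$, so that $\Phi>0$ implies $Lt<1/4$.

Suppose $\Phi$ is positive somewhere in $\mathbb R^N\times B_{1/2}\times(0,\infty)$. By Lemma 4(a),
$$\Phi\le C\sqrt t+L|x-y|-\frac{|x-y|^2}{2t}-t\psi(y)-Mt^2 .$$
So its positive superlevel sets are compact, and it attains a positive maximum. There $|p|\le L$, and hence $x\in B_{3/4}$. Lemma 5 gives
$$\big(\psi(y)-L^2/2\big)_+^2\le\frac{112\Lambda^2}{K_1}\psi(y)^2+C .$$
Since $\psi\ge K_1$, this is impossible for a large $K_1=K_1(K,\Lambda)$. Thus $\Phi\le0$. Take $x=y$. ∎

**Proof of Theorem B.** After subtracting a constant and normalizing, (5) holds with an absolute constant $K$. By Lemmas 4(d) and 6, $(P^A_t\bar u-\bar u)/t\le C$ in $B_{3/8}$. Letting $t\to0$ gives $\operatorname{tr}(AD^2u)\le C$ as distributions. The other bound follows from (3). ∎

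**Proof of Theorem A(1).** Normalize so that $\|u\|_\infty+|f|\le1$. Apply Lemma 2 and Theorem B on small balls. For small $\varepsilon$, the mollifications $u_\varepsilon$ then satisfy $G(D^2u_\varepsilon)\le C$ and $H(D^2u_\varepsilon)\ge-C$ in $B_{1/2}$. By (C), $\|D^2u_\varepsilon\|\le C/\theta$. Let $\varepsilon\to0$. ∎

**Proof of Theorem A(3).** Normalize so that $\|u\|_\infty+\|f\|_\infty\le1$. For $x_0\in B_{1/2}$, let $E(r)$ be the uniform distance on $B_r(x_0)$ from $u$ to the affine functions. Lemma 3 with $k=0$ and Theorem A(1) give
$$E(\rho r)\le C\rho^2E(r)+Cr^2\qquad(r\le1/4,\ \rho\le1/2).$$
Choose $\rho$ with $C\rho^2\le\rho^{1+\beta}/2$ and iterate. This gives $E(r)\le Cr^{1+\beta}$ uniformly in $x_0$, which is the $C^{1,\beta}$ estimate. ∎

## 5. Hölder right-hand sides

From now on, constants may depend on the dimension. We need a quantitative form of Alexandrov's theorem. Quantitative twice differentiability has been used before to obtain rates for viscosity solutions, notably in [CS].

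**Lemma 7.** *Let $\phi$ be convex and $L$-Lipschitz on $\mathbb R^n$, and let $0<\varepsilon\le\varepsilon_0(n,L)$. There are a ball $B_R(\xi_0)\subset B_\varepsilon$ and an affine map $\mathcal L$ such that*
$$R\ge\exp(-\varepsilon^{-C_0}),\qquad|D\phi-\mathcal L|\le\varepsilon R\ \text{ a.e. in }B_R(\xi_0).$$
*Here $C_0=C_0(n)$.*

*Proof.* Replace $\phi$ by $\phi(\varepsilon\,\cdot)/(L\varepsilon)$. It then suffices to treat $L=1$ and to find a ball in $B_1$, with a lower bound of the same form on its radius, on which the error is at most $\varepsilon^3$ times the radius. Put $\rho=\varepsilon^7$, $s=\rho^3$ and $\tau=s^{n+2}$.

Call $\Delta\phi(B)/|B|$ the density of an open ball $B$. Densities are nonnegative, and that of $B_1$ is at most $n$. Start from $B_1$. Whenever possible, pass to a sub-ball with $\tau$ times the radius whose density is smaller by at least $\tau$. This stops after at most $n/\tau$ steps, at a ball $B_r(\xi_0)$ with $r\ge\tau^{n/\tau}$ and density $d\le n$.

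Subtract a supporting affine function $\ell$ at $\xi_0$, and put $\phi_0(\omega)=r^{-2}(\phi-\ell)(\xi_0+r\omega)$. Then $0\le\phi_0\le\omega\cdot D\phi_0$ and $\Delta\phi_0(B_1)=d|B_1|$. The divergence theorem gives $\|\phi_0\|_{L^1(B_1)}\le C$. By convexity, $|\phi_0|+|D\phi_0|\le C$ in $B_{3/4}$.

Let $\phi_1$ be the average of $\phi_0$ over balls of radius $\tau$. On $B_{1-\tau}$, the stopping rule gives $\Delta\phi_1\ge d-\tau$. The integral of $\Delta\phi_1$ over that ball is at most $d|B_1|$. Hence
$$\|\Delta\phi_1-d\|_{L^1(B_{1-\tau})}\le C\tau .$$
Let $\phi_2$ be the mollification of $\phi_1$ at scale $s$. Then $\|\Delta\phi_2-d\|_{C^2(B_{1/2})}\le C\tau s^{-n-2}=C$. Interior estimates for the Laplacian give $\|\phi_2\|_{C^3(B_{1/4})}\le C$.

Let $P$ be the quadratic Taylor polynomial of $\phi_2$ at $0$. Since $|\phi_0-\phi_2|\le Cs$, we have $|\phi_0-P|\le C\rho^3$ on $B_{2\rho}$. Also $D^2(\phi_0-P)\ge-CI$. Taking increments of length $\rho^{3/2}$ yields
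$$|D\phi_0-DP|\le C\rho^{3/2}\le\varepsilon^3\rho\qquad\text{a.e. in }B_\rho .$$
The ball $B_{\rho r}(\xi_0)$ has the required properties. ∎

In the next lemma it is essential that the leading constant is exactly $1$.

**Lemma 8 (stability).** *Assume* (C). *Let $g$ and $h$ solve $F=k$ in $B_2$, where $k$ is a constant with $|k|\le1$. Suppose that*
$$G(D^2g)\le1\ \text{ a.e. in }B_2,\qquad\|h-g\|_{L^\infty(B_2)}\le\delta\le1/2 .$$
*Then $G(D^2h)\le1+C|\log\delta|^{-c}$ a.e. in $B_{1/8}$. The constants $C,c>0$ depend only on $N,\theta,\Lambda$.*

*Proof.* **Step 1: setup.** By Theorem A(1), $g$ and $h$ are locally $C^{1,1}$, so they satisfy the equation almost everywhere. Condition (C) gives $\|D^2g\|\le2/\theta$. After subtracting a common affine function, $|g|,|h|\le C$. Hence $\|h\|_{C^{1,1}(B_{3/2})}\le C$, and we may assume that $\delta$ is small.

By interpolation, $|Dh-Dg|\le C\sqrt\delta$ in $B_{5/4}$. Replacing $g$ by a mollification, we may assume that $g$ is smooth on $B_1$ and that, there,
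$$G(D^2g)\le1,\qquad\|D^2g\|\le C,\qquad|Dh-Dg|\le C\sqrt\delta.\tag{9}$$
The equation for $g$ will not be used again.

Let $w$ be given by Lemma 4 for $u=h$, and define
$$V(y)=\limsup_{x\to y,\ t\downarrow0}\frac{w(x,t)-h(x)}t .$$
This function is upper semicontinuous, and $V\le C$ on $\overline B_{1/4}$ by Lemma 6. By Lemma 4(d), $G(D^2h)\le V$ at the points of $B_{1/4}$ where $h$ is twice differentiable. It therefore suffices to bound $V(z)$ for $z\in B_{1/8}$ with $V(z)>1$.

Put $\mathcal D=\overline B_{1/8}(z)$. Choose $K_2\le C$ so that $W(y)=V(y)-K_2|y-z|^2$ is nonpositive on $\partial\mathcal D$. Define
$$\zeta(y)=(y,Dh(y)),\qquad\phi(\xi)=\max_{y\in\mathcal D}\,[W(y)+\xi\cdot\zeta(y)]\quad(\xi\in\mathbb R^{2N}).$$
Then $\phi$ is convex and $C$-Lipschitz, and $D\phi\in\zeta(\mathcal D)$ wherever $\phi$ is differentiable.

**Step 2: $Dh$ is nearly affine on the near-maximizers.** Apply Lemma 7 with $\varepsilon=|\log\delta|^{-1/(2C_0)}$. Then $R\ge\exp(-|\log\delta|^{1/2})$, so $\sqrt\delta\le\varepsilon R$ for small $\delta$. Write
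$$\mathcal L(\xi_0+\omega)=(y_0+J_1\omega,\ p_0+J_2\omega),\qquad\zeta_0=(y_0,p_0).$$
For all $|\omega|\le R$, this point lies within $\varepsilon R$ of the compact set $\zeta(\mathcal D)$. By (9),
$$|Dg(y_0+J_1\omega)-p_0-J_2\omega|\le C\varepsilon R\qquad(|\omega|\le R).\tag{10}$$
Set
$$Z=\frac1{|B_R|}\int_{B_R}D^2g(y_0+J_1\omega)\,d\omega .$$
Then $\|Z\|\le C$, and $G(Z)\le1$ by convexity. The divergence theorem, applied to the map of $\omega$ in (10), gives $\|ZJ_1-J_2\|\le C\varepsilon$. With $\Pi(y,p)=p-Zy$, it follows that
$$|\Pi(D\phi-\zeta_0)|\le C\varepsilon R\qquad\text{a.e. in }B_R(\xi_0).\tag{11}$$

Define
$$b(y)=\Pi(\zeta(y)-\zeta_0)=Dh(y)-p_0-Z(y-y_0),$$
$$\Sigma=\{y\in\mathcal D:\ W(y)+\xi_0\cdot\zeta(y)\ge\phi(\xi_0)-\varepsilon R^2\}.$$
We claim that $|b|\le C_1\varepsilon R$ on $\Sigma$. Let $y\in\Sigma$, let $e\in\mathbb R^N$ be a unit vector, and put $\nu=\Pi^Te$ and $s=R/(2\|\Pi\|)$. The definition of $\phi$ and (11) give
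$$\phi(\xi_0)-\varepsilon R^2+s\,\nu\cdot\zeta(y)\le\phi(\xi_0+s\nu)\le\phi(\xi_0)+s\,\nu\cdot\zeta_0+Cs\varepsilon R .$$
Thus $e\cdot b(y)\le C_1\varepsilon R$, which proves the claim.

Also $W\ge V(z)-C\varepsilon>0$ on $\Sigma$, so $\Sigma$ does not meet $\partial\mathcal D$.

**Step 3: a penalized maximum.** Set
$$\mathcal O=\{y\in\operatorname{int}\mathcal D:\ |b(y)|<2C_1\varepsilon R\},\qquad\kappa=\frac1{4C_1^2\varepsilon}.$$
Then $\Sigma\subset\mathcal O$, and $\frac\kappa2|b|^2\le\varepsilon R^2/2$ on $\overline{\mathcal O}$. Consider
$$U=W+\xi_0\cdot\zeta+\tfrac\kappa2|b|^2-\phi(\xi_0)+\tfrac14\varepsilon R^2 .$$
A maximizer defining $\phi(\xi_0)$ lies in $\Sigma$, and $\partial\mathcal O$ is disjoint from $\Sigma$. Therefore
$$\sup_{\mathcal O}U\ge\tfrac14\varepsilon R^2,\qquad U\le-\tfrac14\varepsilon R^2\ \text{ on }\partial\mathcal O.\tag{12}$$

Write $\xi_0=(\xi',\xi'')$. Choose a quadratic polynomial $Q$ with $D^2Q=Z$ and $D(h-Q)=b+\xi''/\kappa$. Completing the square gives
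$$U=V+\tfrac\kappa2|D(h-Q)|^2-\psi,$$
where
$$\psi(y)=\phi(\xi_0)-\tfrac14\varepsilon R^2+K_2|y-z|^2-\xi'\cdot y-\xi''\cdot\big(p_0+Z(y-y_0)\big)+\frac{|\xi''|^2}{2\kappa}.$$
Since $|\xi_0|\le\varepsilon$, on $\overline{\mathcal O}$ we have
$$\psi\ge V(z)-C\varepsilon,\qquad\|D^2\psi\|\le C,\qquad\tfrac\kappa2|D(h-Q)|^2\le C\varepsilon.\tag{13}$$

**Step 4: doubling of variables.** Keep all these parameters fixed. Let $\Phi_0$ be the function (8) with $u=h$ and $M=0$, and put
$$\Theta(y,t)=\max_{x\in\overline B_{1/2}}\Phi_0(x,y,t),\qquad y\in\overline{\mathcal O}.$$
Since $w-Q$ is Lipschitz in $x$, every maximizer has the form $x=y+\kappa tp$ with $p$ bounded. For bounded $p$,
$$\frac{\Phi_0}t=\frac{w(x,t)-h(x)}t+\kappa\,p\cdot D(h-Q)(y)-\frac\kappa2|p|^2-\psi(y)+O(t).$$
Consequently
$$\limsup_{y'\to y,\ t\downarrow0}\frac{\Theta(y',t)}t\le U(y).$$
Equality holds for $y\in\mathcal O$. To see this, take $(x_j,t_j)$ realizing $V(y)$ and put $y_j=x_j-\kappa t_jD(h-Q)(y)$.

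By (12) and compactness, $\Theta<0$ on $\partial\mathcal O\times(0,t_0]$ for all small $t_0$. Given such a $t_0$, choose $M$ so that $\Theta-Mt^2<0$ at $t=t_0$. By (12), $\Theta-Mt^2$ is positive somewhere, and it is bounded above by a constant times $t$. Hence $\Phi=\Phi_0-Mt^2$ has an interior local maximum with $y\in\mathcal O$ and $0<t<t_0$.

At this point, differentiating in $y$ gives $p=D(h-Q)(y)+tD\psi(y)$. If $t_0$ is small, (13) implies $\frac\kappa2|p|^2\le C\varepsilon$. The right-hand side of the equation is constant and $G(Z)\le1$, so Lemma 5 and (13) give
$$\kappa\,\big(V(z)-1-C\varepsilon\big)_+^2\le C .$$
Thus $V(z)\le1+C\sqrt\varepsilon$. This is the assertion with $c=1/(4C_0)$. ∎

**Proof of Theorem A(2).** Normalize so that $\|u\|_\infty+\|f\|_{C^{0,\alpha}}\le1$. Fix a point of $B_{1/2}$ and translate it to the origin. For $r\le1/4$, let $h_r$ solve $F=f(0)$ in $B_r$ with boundary values $u$. By Lemma 3,
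$$\|u-h_r\|_{L^\infty(B_r)}\le Cr^{2+\alpha}.\tag{14}$$
Put
$$m(r)=\max\Big\{1,\ \operatorname*{ess\,sup}_{B_{r/16}}G(D^2h_r)\Big\},\qquad\gamma=\frac{2+\alpha/2}{2+\alpha}<1 .$$

Choose $r_0$ small. For $r\le r_0$, the number $s=r^\gamma$ satisfies $16r\le s\le1/4$. Apply Lemma 8 to
$$h(x)=\frac{4h_r(rx/2)}{m(s)r^2},\qquad g(x)=\frac{4h_s(rx/2)}{m(s)r^2}.$$
By (14), they differ on $B_2$ by at most $Cs^{2+\alpha}r^{-2}=Cr^{\alpha/2}\le r^{\alpha/4}$. We obtain
$$m(r)\le\big(1+C|\log r|^{-c}\big)\,m(r^\gamma)\qquad(r\le r_0).$$

Iterate until the radius first exceeds $r_0$. The values of $|\log r|$ that occur form a geometric progression bounded below by $|\log r_0|$. So the product of the factors is bounded independently of the starting radius. By Theorem A(1), $m\le C$ on $[r_0,1/4]$. Hence $m(r)\le C$ for all $r\le1/4$.

The equation and (C) now give $\|D^2h_r\|\le C$ in $B_{r/16}$. Taking $r=32|x|$ in (14), we get
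$$|u(x)+u(-x)-2u(0)|\le C|x|^2\qquad(|x|\le1/128).$$
The center was an arbitrary point of $B_{1/2}$. Thus $|u_{ee}|\le C$ as distributions in $B_{1/2}$ for every unit vector $e$, which proves the estimate. ∎

## 6. The strong maximum principle and sharpness

**Proof of Theorem C.** The equivalence of (i) and (ii) is known (see [BD]). We include its short proof.

We always have $F(e\otimes e)\ge0\ge F(-e\otimes e)$. If $F(e\otimes e)=0$, every smooth convex function of $x\cdot e$ is a solution, and hence so is $|x\cdot e|$. If $F(-e\otimes e)=0$, then $-|x\cdot e|$ is a solution. Either case contradicts both (i) and (iii). So each of (i) and (iii) implies (ii). Clearly (iv) implies (iii).

*(ii) implies (i).* Suppose a nonconstant supersolution has minimum $0$. After a translation, it is positive in a ball $B_r$ compactly contained in the domain, and it vanishes at a point of $\partial B_r$. Let $\varphi=e^{-k|x|^2}-e^{-kr^2}$. By (ii), for large $k$ we have $F(D^2\varphi)>0$ on $|x|\ge r/2$. For small $\varepsilon$, the function $u-\varepsilon\varphi$ has a local minimum in $r/2<|x|\le r$. This is a contradiction. Subsolutions are handled by (3).

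*(ii) implies (iv).* If $\mathcal B=\{0\}$, then (ii) gives some $\varepsilon>0$ with $A\ge2\varepsilon I$ for all $A\in\mathcal A$. Replacing $(\mathcal A,\mathcal B)$ by $(\mathcal A-\varepsilon I,\{\varepsilon I\})$ does not change $F$. The case $\mathcal A=\{0\}$ is symmetric. So we may assume that neither set is $\{0\}$. Averaging over $O(N)$ shows that both sets then contain positive multiples of $I$.

If all matrices in $\mathcal A\cup\mathcal B$ are scalar, then by (ii) $F(X)$ has the sign of $\operatorname{tr}X$. Solutions are then harmonic.

Otherwise, fix a nonscalar $A\in\mathcal A\cup\mathcal B$. We prove (C). Suppose $G(X)\le0\le H(X)$. Testing with the multiples of $I$ gives $\operatorname{tr}X=0$. The function $O\mapsto\operatorname{tr}(OAO^TX)$ on $O(N)$ then has mean zero and does not change sign, so it vanishes identically.

Choose $OAO^T$ diagonal in an eigenbasis of $X$, with two distinct eigenvalues in positions $i$ and $j$. Interchanging them shows that $\lambda_i(X)=\lambda_j(X)$. Since $i$ and $j$ are arbitrary, $X=0$. Compactness of the unit sphere now gives (C), and Theorem A applies. ∎

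**Proof of Corollary D.** Condition (2) defines a convex cone containing the weights of every $\mathcal P_k^\pm$. Conversely, put $d_j=a_{j+1}-a_j$ and $(d_j)_\pm=\max(\pm d_j,0)$. Then
$$\mathcal M_a=\Big(a_1-\sum_j(d_j)_-\Big)\operatorname{tr}+\sum_j(d_j)_+\mathcal P^+_{N-j}+\sum_j(d_j)_-\mathcal P_j^- .$$
The first coefficient equals $\frac12(a_1+a_N-\sum|d_j|)$, which is nonnegative by (2). Since $\mathcal P^+_k$ is convex and $\mathcal P_k^-$ is concave, Theorem C applies.

Condition (ii) reads $a_1a_N>0$. The proof of Theorem C gives part 1. It also shows that if $a_1a_N>0$, then either (C) holds or $\mathcal M_a$ is a multiple of the Laplacian. This gives part 2.

For part 3, let $s=\sum_{i>j}a_i$ and $s'=\sum_{i<j}a_i$. Take $\varphi\in C^{1,1}_{\rm loc}(\mathbb R)$ with $-s\le\varphi''\le s'$, and set
$$u(x)=-\frac s2\sum_{i<j}x_i^2+\varphi(x_j)+\frac{s'}2\sum_{i>j}x_i^2 .$$
This is a classical solution when $\varphi$ is smooth. By mollification, it is a viscosity solution in general. Choose $\varphi''$ monotone with a dense set of jumps. ∎

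Finally, some restriction on the weights is necessary, even under uniform ellipticity. The example uses the Cartan cubic, following [NTV].

**Proposition 9.** *For $0<\varepsilon<1/14$, the equation $\lambda_3(D^2u)+\varepsilon\Delta u=0$ in $B_1\subset\mathbb R^5$ has a solution that is not $C^{1,\beta}$ near $0$ for any $\beta>14\varepsilon$.*

*Proof.* Identify $\mathbb R^5$ with the traceless symmetric $3\times3$ matrices, with the Frobenius norm. The group $SO(3)$ acts by conjugation and fixes no nonzero vector. Hence $\Delta\det$, an invariant linear function, is zero. Put $\mu=1+14\varepsilon$ and $v=|x|^{\mu-3}\det x$. Where $v>0$,
$$\Delta v=(\mu-3)(\mu+6)\frac v{|x|^2}\ge-14\frac v{|x|^2}.$$

By homogeneity and invariance, it suffices to examine the Hessian at $x=\operatorname{diag}(x_1,x_2,x_3)$ with $|x|=1$ and $x_1>0>x_2,x_3$. Let $E_{ij}$ be the unit symmetric off-diagonal matrices. On the span of $x,E_{12},E_{13}$, the Hessian of $v$ is diagonal, with entries
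$$\mu(\mu-1)v,\qquad|x_3|+(\mu-3)v,\qquad|x_2|+(\mu-3)v .$$
Since $2x_1|x_2|\le1$ and $2x_1|x_3|\le1$, each entry is at least $(\mu-1)v$. So $\lambda_3(D^2v)\ge14\varepsilon v/|x|^2$, and $v$ is a subsolution in $\{v>0\}$.

Let $u$ solve the equation with $u=v$ on $\partial B_1$. By uniqueness, $u$ is odd and $SO(3)$-invariant. If $\det x=0$, then $x$ is conjugate to $-x$, so $u(x)=0$. Comparison gives $u\ge v$ in $B_1\cap\{v>0\}$.

If $u$ were $C^{1,\beta}$ near $0$, invariance would force $Du(0)=0$, and then $u=O(|x|^{1+\beta})$. This is impossible when $1+\beta>\mu$. ∎

In dimension three, every degenerate weighted trace with $a_1a_3>0$ satisfies (2). Together with the classical $C^{1,\alpha}$ theory for uniformly elliptic equations, this shows that for arbitrary nonnegative weights, all solutions are $C^1$ exactly when $a_1a_3>0$. For $N\ge4$, this paper does not decide $C^1$ regularity for degenerate weights that have $a_1a_N>0$ but violate (2).
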